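\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pl}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}:}

\begin{document}

\title{Optimal regularity results for viscous 3D\\ Boussinesq temperature fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how smooth the data must be for a temperature front of the viscous, non-diffusive Boussinesq system in $\R^3$ to keep its regularity. For every $s>1$, a front in the H\"older--Zygmund class $\cC^s$ stays in that class if the initial velocity and the temperature on each side are $\cC^{s-2}$. Neither exponent can be lowered. We also propagate $C^k$, $W^{k,\infty}$, Gevrey and analytic fronts. The results are local along a particle trajectory, and they apply to weak solutions of any size as long as the velocity stays bounded near that trajectory. They are global in time for data that are small in $BMO^{-1}\times L^1$. Finally, we show that an initial velocity in $H^{3/2}$, or a merely bounded temperature, can make the curvature of a smooth front unbounded at once.
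\end{abstract}

{\bf Keywords: }Boussinesq equations, temperature front, optimal regularity, analytic interfaces, Lagrangian coordinates.

\section{Introduction}

We consider a temperature $\theta(x,t)$, $(x,t)\in\R^3\times[0,\infty)$, which is carried by a fluid,
\begin{equation}\label{temp}
\partial_t\theta+u\cdot\nabla\theta=0,
\end{equation}
and which drives that fluid through buoyancy,
\begin{equation}\label{mom}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=\theta e_3,\qquad \nabla\cdot u=0 .
\end{equation}
Here $u$ is the velocity, $\pi$ is the pressure and $e_3=(0,0,1)$. This is the Boussinesq model of natural convection with unit viscosity and no thermal diffusion. For $\theta=0$ it reduces to the Navier--Stokes equations. Danchin and Paicu constructed finite energy weak solutions \cite{DP1}. They also proved global existence and uniqueness when $\theta_0\in L^1\cap L^{3,\infty}$ and $\|u_0\|_{L^{3,\infty}}+\|\theta_0\|_{L^1}$ is small \cite{DP2}.

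Since \eqref{temp} has no diffusion, a jump of $\theta_0$ across a surface $S_0$ persists. At time $t$ it is located on the \emph{front} $S_t=X_t(S_0)$, where
$$
\partial_tX_t(x)=u(X_t(x),t),\qquad X_0(x)=x .
$$
As for vortex patches \cite{Ch,BC}, the question is whether $S_t$ is as smooth as $S_0$.

Danchin and Zhang \cite{DZ} propagated $C^{1,\gamma}$ regularity. In three dimensions they take $u_0$ in a critical Besov space, with tangential derivatives in $\cC^{\gamma-2}$. Gancedo and Garc\'ia-Ju\'arez reached $W^{2,\infty}$ and $C^{2,\gamma}$, first in the plane \cite{GG17} and then in $\R^3$ \cite{GG20}. The latter paper is our starting point. It propagates $C^{1,\gamma}$, $W^{2,\infty}$ and $C^{2,\gamma}$ fronts for $u_0$ in $H^{\frac12+\gamma+\ep}$, $H^{\frac32+\ep}$ and $H^{\frac32+\gamma+\ep}$ respectively, globally in time if $u_0$ is small in $H^{1/2}$ and $\theta_0$ is small in $L^1$.

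All the classes $C^{k,\gamma}$ were then obtained by Chae, Miao and Xue in two dimensions \cite{CMX} and by Lazar, Li and Xue in three \cite{LLX}. For $k\geq2$ the result of \cite{LLX} requires $u_0\in H^1\cap W^{k,p}$ with $p>3$, and the smallness condition is that of \cite{DP2}. Recently Miao and Yang \cite{MY} proved estimates that are uniform for large Prandtl number. They obtain $C^{2,\gamma}$ fronts for $u_0\in H^1\cap W^{2,p}$ with $p>3/(2-\gamma)$, and they sketch an extension to $W^{k,\infty}$. All these works concern strong solutions and assume that the whole front is regular. We are not aware of earlier results on analytic fronts for this system, or on the necessity of the hypotheses.

In this paper we obtain the following results, where $\cC^s=B^s_{\infty,\infty}$.

\begin{itemize}
\item For every $s>1$, a $\cC^s$ front stays $\cC^s$ if $u_0$ and the two one-sided temperatures are $\cC^{s-2}$ (Theorem \ref{fronts}). Thus $u_0\in C^{k-2,\gamma}$ suffices for $C^{k,\gamma}$ fronts, $k\geq2$, which is more than one derivative below the hypothesis of \cite{LLX}. The statement is an equivalence: $S_t$ is $\cC^s$ if and only if $S_0$ is. The classes $C^k$ and $W^{k,\infty}$ are covered too, and Gevrey and analytic regularity are propagated.

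\item The hypotheses are needed only near one point of $S_0$. The solution may be any weak solution, of any size, whose velocity is bounded near the trajectory of that point. A subcritical singularity at $t=0$ is allowed.

\item Solutions exist, are unique and are global if $\theta_0\in L^1\cap L^p$, $p>3$, and $\|u_0\|_{BMO^{-1}}+\|\theta_0\|_{L^1}$ is small (Theorem \ref{exist}).

\item The exponent $s-2$ is optimal for the velocity and for the temperature (Theorem \ref{examples}). For the velocity this follows from a necessary and sufficient condition on the normal trace of $\Delta^{-1}u_0$ (Theorem \ref{criterion}). In particular, the $\ep$ in the hypotheses of \cite{GG20} can be removed for $C^{1,\gamma}$ and $C^{2,\gamma}$ fronts, but not for $W^{2,\infty}$ fronts.
\end{itemize}

We do not describe what happens to a front at a singular point of the velocity. Nor do we treat the borderline case $s=1$, in which $u_0$ has only critical regularity at the front.

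The proof uses neither striated estimates nor contour dynamics. We write Duhamel's formula in Lagrangian variables and show that its solution depends holomorphically on the data, at the level of $C^1$ parametrizations. We then slide the particle labels along the front. This does not change the Eulerian solution, and it turns smoothness with respect to the data into smoothness along the front.

Introducing such a parameter is an idea of Angenent \cite{An}, and the truncated translations that we use come from Escher, Pr\"uss and Simonett \cite{EPS}. Relabeling was used to propagate regularity by Ebin and Marsden \cite{EM}. Lagrangian forms of Duhamel's formula appear in the work of Constantin \cite{Co}, and analyticity of Lagrangian equations underlies the results on time analyticity of trajectories in \cite{CVW,He}. The main new ingredient is a local Lagrangian equation that is holomorphic for sources of negative H\"older regularity.

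\medskip
Section \ref{sec:pre} collects function spaces and kernel estimates. Section \ref{sec:ex} constructs the solutions. Section \ref{sec:fr} proves the propagation theorem, and Section \ref{sec:opt} proves its optimality.

\section{Functional Spaces and Preliminary Estimates}\label{sec:pre}

We refer to \cite{BCD,Tr} for the following facts. For non-integer $s>0$ the space $\cC^s$ is the usual H\"older space $C^s$. In $\R^3$ one has $H^{s+3/2}\subset\cC^s$ and $L^p\subset\cC^{-3/p}$. For $s\geq0$, the class $\cC^s$ is invariant under $C^r$ changes of variables if $r>\max\{s,1\}$.

Let $\delta_\ell f=f(\cdot+\ell)-f$. A continuous function, possibly Banach valued, is locally $\cC^s$, $s>0$, if and only if $\delta_\ell^Nf=O(|\ell|^s)$ for one, and then for every, integer $N>s$. A scalar function is locally $W^{N,\infty}=C^{N-1,1}$ if and only if $\delta^N_\ell f=O(|\ell|^N)$. A function is Gevrey of order $\lambda\geq1$ if locally $|\partial^\alpha f|\leq C^{|\alpha|+1}(\alpha!)^\lambda$. The case $\lambda=1$ is that of analytic functions. A surface belongs to one of these classes if it has a regular parametrization in the class, or equivalently if it is locally the graph of a function in the class.

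We denote the dyadic blocks by $\Delta_j$ and the $C^{1/2}$ seminorm by $[\,\cdot\,]_{1/2}$.

\begin{prop}\label{neg}
Let $0<\beta<1$. The norm of $\mu\in\cC^{\beta-1}(\R^3)$ is equivalent to the best constant $C$ in
\begin{equation}\label{dual}
|\langle\mu,\phi\rangle|\leq C\|\phi\|_{L^1}^\beta\|\phi\|_{W^{1,1}}^{1-\beta},\qquad\phi\in W^{1,1}.
\end{equation}
The following operations are bounded on $\cC^{\beta-1}$: multiplication by a bounded Lipschitz function, multiplication by the characteristic function of a half space, and composition with a volume preserving bi-Lipschitz map. Moreover,
\begin{equation}\label{div}
\|\nabla\cdot g\|_{\cC^{\beta-1}}\leq C\|g\|_{L^\infty}^{1-\beta}\|\nabla\cdot g\|_{L^\infty}^{\beta}.
\end{equation}
\end{prop}

Proof: The pairing is bounded by
$$
C\|\mu\|_{\cC^{\beta-1}}\sum_j2^{j(1-\beta)}\min\{\|\phi\|_{L^1},2^{-j}\|\phi\|_{W^{1,1}}\},
$$
which gives \eqref{dual}. For the converse, take for $\phi$ the translates of the kernel of $\Delta_j$. The other claims follow by duality. For the half space, \eqref{dual} extends to $\phi\in BV$ by mollification, and the trace inequality bounds the $BV$ norm of the truncated function. \qed

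\medskip
The next statement is a finite difference form of Bony's paralinearization \cite{Bo}.

\begin{prop}\label{para}
Let $f$ be a Banach valued function of class $\cC^\rho$, $\rho>0$. Let $\cE$ be a smooth map whose derivatives are bounded near the range of $f$. If $N>\rho$ and $0<\ep<\min\{\rho,1\}$, then locally
$$
\delta_\ell^N(\cE\circ f)(a)=D\cE(f(a))\,\delta^N_\ell f(a)+O(|\ell|^{\rho+\ep}+|\ell|^N).
$$
In particular $\cE\circ f\in\cC^\rho$.
\end{prop}

Proof: Choose a non-integer $\rho'\leq\rho$ with $\rho'+\min\{\rho',1\}\geq\rho+\ep$. Write $f(a+y)=P(y)+e(y)$, where $P$ is the Taylor polynomial of degree $\lfloor\rho'\rfloor<N$ and $e(y)=O(|y|^{\rho'})$. Then
$$
\cE(f(a+y))=\cE(P(y))+D\cE(f(a))e(y)+O(|y|^{\rho+\ep}).
$$
Apply $\delta_\ell^N$ at $y=0$, and use that $\cE\circ P$ is smooth and $\delta^N_\ell P=0$. \qed

\medskip
Let $G_t$ be the heat kernel and $\Pl$ the Leray projector. The kernel of $e^{t\Delta}\Pl$ is $\cK_t=G_t\,\mathrm{Id}+\nabla^2\int_t^\infty G_\tau\,d\tau$. Both kernels extend to entire functions of $z\in\mathbb{C}^3$. If $|\mathrm{Im}\,z|\leq\frac12(|\mathrm{Re}\,z|+\sqrt t)$, then $\mathrm{Re}(z\cdot z)\geq\frac12(|\mathrm{Re}\,z|^2-t)$. Hence, for such $z$,
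\begin{equation}\label{ker}
|\nabla^mG_t(z)|+|\nabla^m\cK_t(z)|\leq C_m(|\mathrm{Re}\,z|+\sqrt t)^{-3-m}.
\end{equation}
Together with $\int\nabla^2\cK_t=0$, this gives
\begin{equation}\label{real}
\begin{gathered}
\|\nabla\cK_t*g\|_{L^\infty}\leq Ct^{-\frac12}\|g\|_{L^\infty},\qquad [\nabla\cK_t*g]_{1/2}\leq Ct^{-\frac34}\|g\|_{L^\infty},\\
\|\nabla^2\cK_t*g\|_{L^\infty}\leq C\min\{t^{-1}\|g\|_{L^\infty},\,t^{-\frac34}[g]_{1/2}\}.
\end{gathered}
\end{equation}

Throughout the paper $p>3$. We set
$$
\cB(u,v)(t)=\int_0^t\nabla\cK_{t-\tau}*(u\otimes v)(\tau)\,d\tau,\qquad F[\theta](t)=\int_0^t\cK_{t-\tau}*(\theta e_3)(\tau)\,d\tau .
$$
By \eqref{ker} and H\"older's inequality, $F[\theta](t)$ is $C^1$ and
\begin{equation}\label{force}
\|\nabla^mF[\theta](t)\|_{L^\infty}\leq C_p\,t^{1-\frac m2-\frac3{2p}}\|\theta\|_{L^\infty_tL^p},\qquad m=0,1.
\end{equation}

Let $u_0$ be a divergence-free tempered distribution and let $\theta_0\in L^1\cap L^p$. By a \emph{solution} on $[0,T]$ we mean a pair with
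$$
\theta\in L^\infty(0,T;L^1\cap L^p),\qquad \sup_x\int_0^T\!\!\int_{B(x,1)}|u|^2<\infty,
$$
which satisfies $\partial_t\theta+\nabla\cdot(u\theta)=0$, $\theta(0)=\theta_0$, in the sense of distributions, and
\begin{equation}\label{duh}
u=e^{t\Delta}u_0-\cB(u,u)+F[\theta].
\end{equation}
This includes the finite energy weak solutions with $\theta\in L^\infty(0,T;L^1\cap L^p)$.

We call $x_0$ a \emph{regular point} on $[0,T]$ if there are a trajectory $\xi\in C([0,T])$ of $u$ with $\xi(0)=x_0$, and numbers $R,\ep>0$, such that $t^{\frac12-\ep}u$ is bounded on the tube
$$
Q_R=\{(x,t):0<t\leq T,\ |x-\xi(t)|<R\}.
$$
In the tube we identify $u$ with the right-hand side of \eqref{duh}, which is continuous in $x$ there.

We now estimate the kernels along complex trajectories. Let $B\subset\R^3$ be a closed ball centered at $0$. Let $\cN^\beta$ be the space of complex distributions in $\cC^{\beta-1}$ supported in $\frac12B$. Let $\cZ$ be the space of $Z\in C([0,T];C^1(B;\mathbb{C}^3))$ with finite norm
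$$
\|Z\|_{\cZ}=\sup_t\|Z_t\|_{C^1}+\sup_{\tau<t}\frac{\|Z_t-Z_\tau\|_{L^\infty}}{\sqrt{t-\tau}}.
$$
Subscripts $t$ and $\tau$ always denote evaluation in time. For $K=G$ or $K=\cK$, $a\in B$ and $0\leq\tau<t\leq T$, put
$$
I^K_m[Z,\mu](a,t,\tau)=\big\langle\mu,\nabla^mK_{t-\tau}(Z_t(a)-Z_\tau(\cdot))\big\rangle .
$$
The chain rule gives $\nabla_aI^K_m=I^K_{m+1}\nabla Z_t$.

\begin{prop}\label{lag}
Let $0<\beta<1$, and let $Z^0\in\cZ$ be real with $|Z^0_t(a)-Z^0_t(b)|\geq c|a-b|$. For all $Z$ in a neighborhood of $Z^0$ in $\cZ$ and all $\mu\in\cN^\beta$,
\begin{equation}\label{I}
|I^K_m[Z,\mu](a,t,\tau)|\leq C\|\mu\|_{\cN^\beta}(t-\tau)^{\frac{\beta-1-m}2},\qquad m=0,1,2,
\end{equation}
\begin{equation}\label{IH}
\|I^K_1[Z,\mu](\cdot,\cdot,\tau)\|_{C^\beta(B;L^1(\tau,T))}\leq C\|\mu\|_{\cN^\beta}.
\end{equation}
The same constants and the same size of neighborhood work on every subinterval $[0,T']$.
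\end{prop}

Proof: Let $\varrho=|a-b|+\sqrt{t-\tau}$. The hypotheses on $Z^0$ give
$$
|Z^0_t(a)-Z^0_\tau(b)|+\sqrt{t-\tau}\geq c'\varrho .
$$
Replacing $Z^0$ by $Z$ changes $Z_t(a)-Z_\tau(b)$ by at most $C\|Z-Z^0\|_{\cZ}\,\varrho$. So \eqref{ker} applies, and $k(b)=\nabla^mK_{t-\tau}(Z_t(a)-Z_\tau(b))$ satisfies $|k|\leq C\varrho^{-3-m}$ and $|\nabla k|\leq C\varrho^{-4-m}$.

Multiply $k$ by a fixed cutoff in $B$ equal to one near $\frac12B$. Split the result by a smooth partition of unity into pieces $k_j$ supported where $\varrho\approx\varrho_j=2^j\sqrt{t-\tau}$, with $j\geq0$ and $\varrho_j\leq C$. Then $\|k_j\|_{L^1}\leq C\varrho_j^{-m}$ and $\|k_j\|_{W^{1,1}}\leq C\varrho_j^{-m-1}$. By \eqref{dual},
$$
|\langle\mu,k_j\rangle|\leq C\|\mu\|_{\cN^\beta}\varrho_j^{\beta-1-m},
$$
and summing over $j$ proves \eqref{I}. Estimate \eqref{IH} follows from the cases $m=1,2$, because
$$
\int_0^\infty\min\{t^{\frac\beta2-1},|a-\tilde a|\,t^{\frac{\beta-3}2}\}\,dt=C|a-\tilde a|^\beta .
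$$
\qed

\medskip
We will use two standard facts on holomorphic maps. First, the maps between complex Banach spaces of functions that we build below are locally bounded, and their point values are holomorphic along complex lines. By Cauchy's formula they are holomorphic. Second, a bounded holomorphic map sends a $C^\sigma$ family of arguments to a $C^\sigma$ family, and a Gevrey family to a Gevrey family of the same order. This follows from Cauchy's estimates and Fa\`a di Bruno's formula, and the resulting norms are proportional to the bound of the map.

\section{Local and global existence results for critical velocities}\label{sec:ex}

This section provides the solutions to which the rest of the paper applies. We use the norm
$$
\|u\|_{E_T}=\sup_{0<t<T}\sqrt t\,\|u(t)\|_{L^\infty}+\sup_{x,\ 0<t<T}\Big(t^{-\frac32}\int_0^t\!\int_{B(x,\sqrt t)}|u|^2\Big)^{\frac12},
$$
and we set $\|u_0\|_{BMO^{-1}}=\|e^{t\Delta}u_0\|_{E_\infty}$. Koch and Tataru \cite{KT} proved that
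\begin{equation}\label{KT}
\|\cB(u,v)\|_{E_T}\leq C_0\|u\|_{E_T}\|v\|_{E_T},\qquad0<T\leq\infty,
\end{equation}
with $C_0$ universal. The velocity need not belong to $L^1_t\mathrm{Lip}$, but its Lipschitz norm is a small multiple of $1/t$. This is enough to run a contraction on the flow map.

\begin{thm}\label{exist}
There is a universal $c_0>0$ with the following property. Let $\theta_0\in L^1\cap L^p$, $p>3$, and let $u_0$ be divergence free with $\|e^{t\Delta}u_0\|_{E_{T_0}}\leq c_0$ for some $T_0>0$.
\begin{enumerate}
\item[(a)] There is a maximal $T^*\in(0,\infty]$ such that, for every $T<T^*$, there is a unique solution on $[0,T]$ with $u\in L^\infty_{loc}((0,T];L^\infty)$ and $\|u\|_{E_t}\leq4c_0$ for small $t$. Its flow consists of measure preserving homeomorphisms, and $\theta(X_t(x),t)=\theta_0(x)$. If $T^*<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T^*$.
\item[(b)] If $\|u_0\|_{BMO^{-1}}+\|\theta_0\|_{L^1}\leq c_0$, then $T^*=\infty$.
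\item[(c)] If $u_0\in\cC^{\beta-1}$ near $x_0$ for some $\beta>0$, then $x_0$ is a regular point on $[0,T]$ for every $T<T^*$.
\end{enumerate}
\end{thm}

\begin{rem}
The hypothesis on $u_0$ holds, with $T_0$ small, for data of any size in $\dot H^{1/2}$, in $L^3$, or in $\cC^{\beta-1}$ with $\beta>0$. Since $\dot H^{1/2}\subset L^{3,\infty}\subset BMO^{-1}$, the smallness condition in (b) is weaker than those of \cite{GG20,LLX,DP2}. On the other hand, \cite{DP2} allows $L^{3,\infty}$ in place of $L^p$ for the temperature.
\end{rem}

Proof:

\step{Local existence} Take $16C_0c_0\leq1$. By \eqref{KT}, if $\|g\|_{E_T}\leq2c_0$, the Picard iterates for $u=g-\cB(u,u)$ stay in the ball of radius $3c_0$. They converge to the only solution in the ball of radius $4c_0$, and this solution is a $2$-Lipschitz function of $g$. Choose $T\leq T_0$ with
\begin{equation}\label{time}
C_pT^{\frac32-\frac3{2p}}\|\theta_0\|_{L^p}\leq c_0 ,
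\end{equation}
where $C_p$ is large.

Consider the continuous families $(X_t)_{0\leq t\leq T}$ of measure preserving maps at bounded distance from the identity. They form a complete metric space under the uniform distance. Given such a family, let $\theta(t)$ be the push-forward of $\theta_0$ by $X_t$. Its $L^1$ and $L^p$ norms are at most those of $\theta_0$. By \eqref{force} and \eqref{time} we can solve \eqref{duh} for $u$, with $\|u\|_{E_T}\leq3c_0$.

Restart \eqref{duh} at time $t/2$. Then \eqref{real} and \eqref{force} give $[u(\tau)]_{1/2}\leq Cc_0t^{-3/4}$ for $\tau\in[3t/4,t]$. Restarting at $3t/4$ and using the last inequality in \eqref{real}, we get for small $c_0$
\begin{equation}\label{grad}
\|u(t)\|_{L^\infty}\leq4c_0t^{-\frac12},\qquad\|\nabla u(t)\|_{L^\infty}\leq Cc_0t^{-1}\leq(4t)^{-1}.
\end{equation}

The flow $X_{\tau\to t}$ of $u$ between positive times therefore has Lipschitz constant at most $(t/\tau)^{1/4}$. Also, a particle moves at most $C\sqrt\tau$ during $(0,\tau)$. Since $(t/\tau)^{1/4}\sqrt\tau\to0$, exactly one trajectory leaves each point at time zero, and $X_{\tau\to t}$ converges uniformly as $\tau\to0$. The inverse maps converge uniformly as well. The limit $\tilde X_t$ is a measure preserving homeomorphism.

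We claim that $X\mapsto\tilde X$ is a contraction. By \eqref{ker},
$$
|\cK_t(x)-\cK_t(y)|\leq C|x-y|\big((|x|+\sqrt t)^{-4}+(|y|+\sqrt t)^{-4}\big).
$$
For two families $X^1,X^2$, H\"older's inequality and the preservation of measure give
$$
\|\cK_t*(\theta^1-\theta^2)(\tau)\|_{L^\infty}\leq C_p\,t^{-\frac12-\frac3{2p}}\|\theta_0\|_{L^p}\|X^1-X^2\|_{L^\infty}.
$$
Hence $\|u^1-u^2\|_{E_T}\leq C_pT^{1-\frac3{2p}}\|\theta_0\|_{L^p}\|X^1-X^2\|_{L^\infty}$. By \eqref{grad} and Gr\"onwall's inequality,
$$
\|\tilde X^1_t-\tilde X^2_t\|_{L^\infty}\leq\int_0^t(t/\tau)^{\frac14}\tau^{-\frac12}d\tau\,\|u^1-u^2\|_{E_T}=4\sqrt t\,\|u^1-u^2\|_{E_T}.
$$
The claim follows from \eqref{time}. The fixed point gives a solution.

\step{Uniqueness} Any solution in the stated class satisfies \eqref{grad} for small $t$. For positive times the velocity is Lipschitz, so for a test function $\phi$ we have $\langle\theta(t),\phi\rangle=\langle\theta(\tau),\phi\circ X_{\tau\to t}\rangle$. The difference $\theta(\tau)-\theta_0$ is the divergence of a field of $L^1$ norm $O(\sqrt\tau)$. Therefore
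$$
\langle\theta(t),\phi\rangle=\langle\theta_0,\phi\circ X_{\tau\to t}\rangle+O(\tau^{1/4}).
$$
Letting $\tau\to0$ shows that $\theta$ is transported by the flow. So the flow is the fixed point above, and uniqueness holds for short times.

We can restart at any positive time. For bounded data the existence time depends only on $\|u\|_{L^\infty}$ and $\|\theta_0\|_{L^p}$. This proves (a).

\step{Global existence} Let $v\in E_\infty$ solve $v=e^{t\Delta}u_0-\cB(v,v)$ with $\|v\|_{E_\infty}\leq3c_0$. Let $\theta$ be the temperature of the maximal solution. On $(0,T^*)$ we solve
\begin{equation}\label{w}
w=F[\theta]-\cB(v,w)-\cB(w,v)-\cB(w,w).
\end{equation}
Write $|w|_3$ and $|w|_\infty$ for the norms in $L^\infty_tL^{3,\infty}$ and $L^\infty_tL^\infty$. Since $\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}d\tau$ is independent of $t$, the two linear terms have operator norm at most $Cc_0$ for both norms.

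By \eqref{ker}, the functions $\cK_t*\theta$ and $\nabla\cK_t*(w\otimes\tilde w)$ are bounded by $Ct^{-3/4}$ in $L^2$ and by $Ct^{-3/2}$ in $L^\infty$, times $\|\theta_0\|_{L^1}$ and $|w|_3|\tilde w|_3$ respectively. Following Meyer \cite{Me}, split the time integral at $t-\tau=\varrho^2$. This gives a part of size $\varrho^{1/2}$ in $L^2$ and a part of size $\varrho^{-1}$ in $L^\infty$, for every $\varrho>0$. Hence
$$
|F[\theta]|_3\leq C\|\theta_0\|_{L^1},\qquad|\cB(w,\tilde w)|_3\leq C|w|_3|\tilde w|_3 .
$$
We also have $|F[\theta]|_\infty\leq C_p(\|\theta_0\|_{L^1}+\|\theta_0\|_{L^p})$ and
$$
|\cB(w,w)|_\infty\leq C\int_0^\infty\min\{t^{-\frac12}|w|_\infty^2,\,t^{-\frac32}|w|_3^2\}\,dt\leq C|w|_3|w|_\infty .
$$

For small $c_0$, the Picard iterates for \eqref{w} converge in $|\cdot|_3$ and satisfy $|w|_3\leq Cc_0$ and $|w|_\infty\leq2|F[\theta]|_\infty$. The field $v+w$ solves \eqref{duh} with the given $\theta$, and $\|v+w\|_{E_t}\leq4c_0$ for small $t$. By uniqueness for \eqref{duh} with a fixed force, $u=v+w$. So $\|u(t)\|_{L^\infty}$ stays bounded as $t\to T^*$, and $T^*=\infty$.

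\step{Regular points} Only small times need attention. The following is a form of local smoothing near the initial time, in the spirit of \cite{JS}. We may assume $\beta<1$. On a ball $B_0$ centered at $x_0$, the function $g=e^{t\Delta}u_0+F[\theta]$ satisfies $|g|\leq Lt^{(\beta-1)/2}$ for some $L$. Let $d(x)$ be the distance from $x$ to $\partial B_0$. We claim that, for $t\leq T_1$ with $T_1$ small, all the iterates $u^{(0)}=0$, $u^{(n+1)}=g-\cB(u^{(n)},u^{(n)})$ satisfy
\begin{equation}\label{weight}
\sqrt t\,|u^{(n)}(x,t)|\leq2Lt^{\frac\beta2}+4c_0\big(\sqrt t/d(x)\big)^{\frac12},\qquad x\in B_0 .
\end{equation}

This is clear if $d(x)\leq\sqrt t$. Otherwise, split the space integral in $\cB$. On $B(x,d(x)/2)$ use \eqref{weight} and \eqref{real}. Cover the complement by balls of radius $\sqrt t$, and use \eqref{ker} and the second term of the $E_T$ norm. The result is
$$
\sqrt t\,|\cB(u^{(n)},u^{(n)})(x,t)|\leq C_\beta L^2t^\beta+Cc_0^2\sqrt t/d(x).
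$$
The induction closes if $C_\beta LT_1^{\beta/2}\leq1$ and $Cc_0\leq4$. Passing to the limit in \eqref{weight} proves (c). \qed

\section{Regularity results for H\"older, $W^{k,\infty}$ and analytic fronts}\label{sec:fr}

We now prove the main result. The key point is part (a) below: along the front, $\nabla X_t$ is $\cC^{s-1}$ even if the front is almost one derivative less regular than $\cC^s$. This gain gives the integer classes and the converse implication, with no further analysis of singular integrals.

\begin{thm}\label{fronts}
Let $(u,\theta)$ be a solution on $[0,T]$, and let $x_0$ be a regular point with trajectory $\xi$. Let $S_0$ be a $C^1$ surface through $x_0$, and let $s>1$. Assume that, near $x_0$,
\begin{equation}\tag{$\mathrm D_s$}
\begin{gathered}
u_0\in\cC^{s-2},\ \text{ and on the two sides of $S_0$ the function $\theta_0$}\\
\text{agrees with locally integrable functions }\theta^\pm\in\cC^{s-2}.
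\end{gathered}
\end{equation}
Then, near $x_0$, the flow $X_t$ is a $C^1$ diffeomorphism and $\theta(X_t(x),t)=\theta_0(x)$. The following statements hold, with bounds uniform in $t\in[0,T]$.
\begin{enumerate}
\item[(a)] If $s<2$, then $X_t\in C^s$ near $x_0$. If $s\geq2$ and $S_0\in C^r$ for some $r>s-1$, then the restriction of $\nabla X_t$ to $S_0$ is $\cC^{s-1}$ near $x_0$.
\item[(b)] Let $\cX=\cC^s$, or let $\cX=C^{k,\gamma}$ with $k\geq1$, $0\leq\gamma\leq1$ and $k+\gamma<s$. For each $t$, the front $S_t=X_t(S_0)$ is of class $\cX$ near $\xi(t)$ if and only if $S_0$ is of class $\cX$ near $x_0$.
\item[(c)] If $S_0$, $u_0$ and $\theta^\pm$ are Gevrey of order $\lambda\geq1$ near $x_0$, then $S_t$ is Gevrey of order $\lambda$ near $\xi(t)$. In particular, analytic fronts remain analytic.
\end{enumerate}
\end{thm}

\begin{rem}\label{closed}
Let $D_0$ be a bounded domain and let $\theta_0=\theta^+1_{D_0}+\theta^-1_{D_0^c}\in L^1\cap L^p$. Let $(u,\theta)$ be given by Theorem \ref{exist}, and put $D(t)=X_t(D_0)$. By compactness, $\partial D_0\in\cX$ implies $\partial D\in L^\infty(0,T;\cX)$ for every $T<T^*$, under the following hypotheses near $\partial D_0$. Here $0<\gamma<1$, $k\geq2$ and $\ep>0$.
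\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
$\cX$ & $u_0$ and $\theta^\pm$ & sufficient for $u_0$\\\hline
$C^{1,\gamma}$ & $\cC^{\gamma-1}$ & $H^{\frac12+\gamma}$ or $L^{3/(1-\gamma)}$\\
$C^{k,\gamma}$ & $C^{k-2,\gamma}$ & $H^{k-\frac12+\gamma}$\\
$C^k$ or $W^{k,\infty}$ & $C^{k-2,\ep}$ & $H^{k-\frac12+\ep}$\\
$C^\infty$, Gevrey, analytic & the same class &
\end{tabular}
\end{center}
If $\|u_0\|_{BMO^{-1}}+\|\theta_0\|_{L^1}\leq c_0$, this holds for all $T$. Since the theorem is local, it also applies to the smooth faces of a front with edges or corners.
\end{rem}

Proof: Fix $\beta\in(0,1)$ with $\beta\leq s-1$. Its value will be chosen later.

\step{Lipschitz bound near the trajectory} We claim that, after reducing $R$, the gradient $\nabla u$ is continuous in $x$ on $Q_R$ and
\begin{equation}\label{base}
|\nabla^mu|\leq Ct^{\frac{\beta-1-m}2}\quad\text{in }Q_R,\qquad m=0,1.
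\end{equation}

Take $R$ so small that $u_0\in\cC^{\beta-1}$ on $B(x_0,2R)$. Let $\psi_t=\psi(\cdot-\xi(t))$, where $\psi\in C_c^\infty(B(0,R))$ equals one on $B(0,3R/4)$. The terms $e^{t\Delta}(\psi_0u_0)$ and $F[\theta]$ satisfy \eqref{base} everywhere.

If $(x,t)\in Q_{R/2}$ and $\psi_\tau(y)\neq1$, then $|x-y|+\sqrt{t-\tau}\geq c$, because $\xi$ is uniformly continuous. By \eqref{ker} and the uniformly local $L^2$ bound on $u$, the term $\cB((1-\psi_t)u,u)$ is bounded in $Q_{R/2}$ together with all its space derivatives. The same holds for $e^{t\Delta}((1-\psi_0)u_0)$, because the functions $(1-\psi_0)\nabla^mG_t(x-\cdot)$ form a bounded subset of the Schwartz class.

It remains to consider $\cB(\psi_tu,u)$. If $|u|\leq Ct^{(\alpha-1)/2}$ in $Q_R$ with $\alpha>0$, this term is $O(t^{(2\alpha-1)/2})$ by \eqref{real}. So in $Q_{R/2}$ we can replace $\alpha$ by $\min\{2\alpha,\beta\}$. Finitely many repetitions give \eqref{base} for $m=0$.

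Next, \eqref{real} gives $[\cB(\psi_tu,u)]_{1/2}\leq Ct^{\beta-3/4}$. Hence $[u(t)]_{1/2}\leq Ct^{\beta/2-3/4}$ in a smaller tube. With a cutoff adapted to that tube, $[\psi_tu\otimes u]_{1/2}\leq Ct^{\beta-5/4}$, and so
$$
|\nabla\cB(\psi_tu,u)|\leq C\int_0^{t/2}(t-\tau)^{-1}\tau^{\beta-1}d\tau+C\int_{t/2}^t(t-\tau)^{-\frac34}\tau^{\beta-\frac54}d\tau\leq Ct^{\beta-1}.
$$
This proves the claim. Continuity of $\nabla u$ follows by dominated convergence.

The bound \eqref{base} on $\nabla u$ is integrable in time. So trajectories starting near $x_0$ stay in the tube, and the maps $X_t$ are uniformly bi-Lipschitz, volume preserving $C^1$ diffeomorphisms near $x_0$. Testing the transport equation with functions carried by the flow gives $\theta(X_t(x),t)=\theta_0(x)$.

\step{The Lagrangian equation} Write $a=(a',a_3)$. Flatten $S_0$ by the volume preserving map
$$
\Phi(a)=x_0+O\,(a',a_3+\varphi(a')),\qquad a\in B,
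$$
where $O$ is a rotation, $\varphi$ is the function whose graph is $S_0$, $\varphi(0)=0$, and $B$ is a small ball. Set
$$
Z^0_t=X_t\circ\Phi,\qquad V^0_t=u(Z^0_t,t).
$$
By \eqref{base}, $Z^0$ satisfies the hypotheses of Proposition \ref{lag}.

Take $\eta\in C_c^\infty(\frac12B)$ equal to one on $\frac14B$, and let $\eta_t=\eta\circ(Z^0_t)^{-1}$, extended by zero. By Proposition \ref{neg}, the sources
$$
\mu_1^0=\eta\,(u_0\circ\Phi),\qquad\mu_2^0=\eta\,(\theta_0\circ\Phi)
$$
belong to $\cN^\beta$. The remaining part of \eqref{duh} is
$$
\cR=e^{t\Delta}((1-\eta_0)u_0)-\cB((1-\eta_t)u,u)+F[(1-\eta_t)\theta].
$$
Its sources are at a positive parabolic distance from the trajectory. We argue as in the first step, now using \eqref{ker} for complex $z$. This shows that, for some $\kappa>0$, the function $\cR(\cdot,t)$ extends holomorphically to $\{z\in\mathbb{C}^3:|z-\xi(t)|<\kappa\}$, with a bound independent of $t$. From now on $\cR$ is regarded as a given function.

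Choose a closed ball $B'\subset\frac14B$ centered at $0$ on which $|Z^0_t-\xi(t)|<\kappa/4$. Choose $\zeta\in C_c^\infty(B')$ equal to one on $\frac12B'$. For a measurable field $U$ on $B\times(0,T)$ that is $C^1$ in $a$, put
$$
|U|_t=t^{\frac{1-\beta}2}\|U_t\|_{L^\infty}+t^{1-\frac\beta2}\|\nabla U_t\|_{L^\infty}.
$$
Let $\cV^q$ be the complex Banach space of such fields with $|U|_t\in L^q(0,T)$. We fix $q=5/\beta$. By \eqref{base}, $V^0\in\cV^\infty$.

The unknown is $U\in\cV^q$, and the data are
$$
d=(Y,\mu_1,\mu_2)\in C^1(B)\times\cN^\beta\times\cN^\beta,
$$
close to $d^0=(0,\mu_1^0,\mu_2^0)$. We define
$$
V=V^0+U,\qquad Z_t=Z^0_t+Y+\int_0^tU_\tau\,d\tau,\qquad\nu^i=\sum_{j,l}\partial_j\big(\eta V^iV^l(\adj\nabla Z)_{jl}\big).
$$
Here $\adj$ is the adjugate matrix, so $\nu$ is the Lagrangian form of $\nabla\cdot(\eta_tu\otimes u)$. Since $1/q<\beta/2$, H\"older's inequality gives
$$
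\|Z-Z^0\|_{\cZ}\leq C(\|Y\|_{C^1}+\|U\|_{\cV^q}).
$$

Piola's identity $\sum_j\partial_j(\adj\nabla Z)_{jl}=0$ holds for complex $C^1$ maps, by approximation. So $\nu_\tau$ is a function bounded by $C\tau^{\beta-3/2}|V|_\tau^2$. It is also the divergence of a field bounded by $C\tau^{\beta-1}|V|^2_\tau$. By \eqref{div},
\begin{equation}\label{nu}
\|\nu_\tau\|_{\cN^{\beta'}}\leq C\tau^{\beta-1-\frac{\beta'}2}|V|_\tau^2,\qquad0<\beta'<1 .
\end{equation}

For $m=0,1$ let
$$
P_m(a,t)=I^G_m[Z,\mu_1](a,t,0)+\int_0^tI^{\cK}_m[Z,\mu_2e_3-\nu_\tau](a,t,\tau)\,d\tau .
$$
Then $\nabla_aP_0=P_1\nabla Z$. Since $2/q<\beta/2$, H\"older's inequality gives
$$
\int_0^t(t-\tau)^{\frac{\beta-1-m}2}\tau^{\frac\beta2-1}|V|^2_\tau\,d\tau\leq Ct^{\frac{\beta-1-m}2}\|V\|^2_{\cV^q}.
$$
Combining this with \eqref{I} and with \eqref{nu} for $\beta'=\beta$, we get $|P_m|\leq Ct^{(\beta-1-m)/2}$. Consequently
$$
\cF(U,d)=\zeta\,\big(P_0+\cR(Z_t,t)-V^0\big)
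$$
is a bounded holomorphic map from a neighborhood of $(0,d^0)$ into $\cV^\infty$. By \eqref{IH} and \eqref{nu},
\begin{equation}\label{A}
\mathcal A(U,d)=P_1+\nabla\cR(Z_t,t)
\end{equation}
is a bounded holomorphic map from the same neighborhood into $C^\beta(B';L^1(0,T))$.

\step{Holomorphic dependence on the data} Formula \eqref{duh} gives $\cF(0,d^0)=0$. The derivative $L=\partial_U\cF(0,d^0)$ is bounded from $\cV^q$ to $\cV^\infty$. The value of $\cF$ at time $t$ depends only on the restriction of $U$ to $(0,t)$. Hence
$$
|LU|_t^q\leq C\int_0^t|U|_\tau^q\,d\tau,\qquad\text{and so}\qquad\|L^nU\|^q_{\cV^q}\leq\frac{(CT)^n}{n!}\|U\|^q_{\cV^q}.
$$
Thus $\mathrm{Id}-L$ is invertible on $\cV^q$. By the implicit function theorem, for $d$ near $d^0$ the equation $U=\cF(U,d)$ has exactly one small solution $U(d)\in\cV^q$, and it is holomorphic in $d$. By the equation, $U(d)$ is also bounded in $\cV^\infty$. For general $d$ we do not need this solution to have any Eulerian meaning.

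\step{Relabeling} Take $\chi\in C_c^\infty(\frac12B')$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. For small $h\in\R^2$ define
$$
T_h(a)=a+\chi(a)(h,0),\qquad T_h^*\mu=(\mu\circ T_h)\det\nabla T_h=(\mu\circ T_h)(1+h\cdot\nabla'\chi),
$$
where $\nabla'=(\partial_1,\partial_2)$. The diffeomorphism $T_h$ preserves every plane $a_3=\mathrm{const}$. It is the identity outside $\frac12B'$, so $\eta\circ T_h=\eta$. Set
$$
d^h=(\Phi\circ T_h-\Phi,\ T_h^*\mu_1^0,\ T^*_h\mu_2^0),\qquad U^h=V^0\circ T_h-V^0 .
$$

For $(U,d)=(U^h,d^h)$ we have $Z_t=Z^0_t\circ T_h$ and $V_t=u(Z_t,t)$. The change of variables $y=Z_\tau(b)$ turns the three terms of $P_0$ into $e^{t\Delta}(\eta_0u_0)$, $F[\eta_t\theta]$ and $-\cB(\eta_tu,u)$, evaluated at $Z_t(a)$. So on $B'$, by \eqref{duh},
$$
P_0+\cR(Z_t,t)=u(Z_t,t),\qquad P_1+\nabla\cR(Z_t,t)=\nabla u(Z_t,t).
$$
The first identity gives $\cF(U^h,d^h)=\zeta U^h=U^h$.

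Each $V^0_t$ is $C^1$ and $V^0\in\cV^\infty$, so $U^h\to0$ in $\cV^q$ as $h\to0$, by dominated convergence. We check below that $d^h\to d^0$ in the cases where we use $h\neq0$. Then $U^h=U(d^h)$. Writing $A(a)=\nabla u(Z^0_\cdot(a),\cdot)\in L^1(0,T)$, we conclude that
\begin{equation}\label{key}
A\circ T_h=\mathcal A(U(d^h),d^h)\quad\text{in }C^\beta(B';L^1(0,T)).
\end{equation}

\step{Regularity along the front} The matrix $M_t=\nabla X_t\circ\Phi$ solves $\partial_tM=AM$ with $M_0=\mathrm{Id}$. Hence $M_t(a)=\cE_t(A(a))$, where $\cE_t$ is the solution map of this linear equation. It is an entire function on $L^1(0,T)$, bounded on bounded sets uniformly in $t$.

If $s<2$, take $\beta=s-1$ and $h=0$. Then \eqref{key} gives $M_t\in C^{s-1}(B')$, which is the first claim in (a).

Assume now that
\begin{equation}\label{sigma}
\sigma=s-1-\beta\ \text{ is positive and not an integer},\qquad\varphi\in C^{1+\sigma},
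\end{equation}
and that $u_0\circ\Phi$ and $\theta^\pm\circ\Phi$ are $\cC^{s-2}$. If $s\geq2$ and $S_0\in C^r$ with $r>s-1$, all this holds for a suitable $\beta$ close to $1$. We claim that $h\mapsto d^h$ is $C^\sigma$.

For smooth $g$ and $\alpha\in\mathbb N^2$ we have
\begin{equation}\label{dh}
\partial_h^\alpha(g\circ T_h)=\chi^{|\alpha|}\,(\partial_{a'}^\alpha g)\circ T_h .
\end{equation}
So if $g\in\cC^{s-2}=\cC^{\sigma+\beta-1}$ and $g_j=\Delta_jg$, then
$$
\|\partial_h^\alpha(T_h^*g_j-g_j)\|_{\cN^\beta}\leq C_\alpha2^{j(|\alpha|-\sigma)}\quad\text{for all }\alpha .
$$
A series with these bounds defines a $C^\sigma$ function of $h$. This handles $\mu_1^0$. It also handles
$$
\mu_2^0=1_{\{a_3>0\}}\,\eta\,(\theta^+\circ\Phi)+1_{\{a_3<0\}}\,\eta\,(\theta^-\circ\Phi),
$$
because the two characteristic functions commute with $T_h^*$ and are multipliers of $\cN^\beta$. The same argument, with the $C^1$ norm, applies to $\Phi\circ T_h-\Phi$. The claim follows.

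By \eqref{key}, the map $h\mapsto A\circ T_h$ is $C^\sigma$ with values in $C^\beta(B';L^1)$. Near $0$, the map $T_h$ is a translation. So for $h,\ell$ parallel to the plane $a_3=0$ and $N-1>\sigma$,
\begin{equation}\label{mixed}
\|\delta_h^{N-1}\delta_\ell A\|_{L^1(0,T)}\leq C|h|^\sigma|\ell|^\beta .
\end{equation}
Taking $h=\ell$ shows that $A(\cdot,0)$ is of class $\cC^{\sigma+\beta}=\cC^{s-1}$ with values in $L^1(0,T)$. By Proposition \ref{para}, $M_t(\cdot,0)\in\cC^{s-1}$. This proves (a).

In the Gevrey case, \eqref{dh} gives $\|\partial_h^\alpha d^h\|\leq C^{|\alpha|+1}(\alpha!)^\lambda$, since $\eta=1$ on the support of $\chi$ and $L^\infty\subset\cC^{\beta-1}$. Evaluating \eqref{key} at $a=0$ shows that $h\mapsto M_t(h,0)$ is Gevrey of order $\lambda$.

\step{Regularity of the front} The front $S_t$ is parametrized by $Z^0_t(\cdot,0)$, and
\begin{equation}\label{tangent}
\partial_iZ^0_t=M_t\,\partial_i\Phi,\qquad i=1,2 .
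\end{equation}
This proves (c).

For (b), let $\bar s$ be the order of $\cX$, that is, $\bar s=s$ or $\bar s=k+\gamma$. Let $\cX'$ be the class with one derivative less. Lowering $s$ if necessary, we may assume $s<\bar s+\frac12$. Note that $\cC^{s-1}\subset\cX'$.

If $s<2$, then $X_t$ is a $C^s$ diffeomorphism and (b) follows. Let $s\geq2$. If $S_0\in\cX$, then (a) applies, and \eqref{tangent} gives $S_t\in\cX$.

Conversely, let $S_t\in\cX$. Let $n_t$ be the unit normal of $S_t$ at $Z^0_t(a',0)$, regarded as a function of $a'$. Then $n_0$ is parallel to $M_t^Tn_t$. By the case $s<2$, we know that $S_0\in C^r$ for some non-integer $r\in(1,\bar s)$.

Whenever this holds for some such $r$, the direct implication shows that $Z^0_t(\cdot,0)\in C^r$. Let $r'\in(r,\min\{r+1,\bar s\})$ be a non-integer. Then $n_t\in C^{r'-1}$, and $M_t(\cdot,0)\in C^{r'-1}$ by (a) with $r'$ in place of $s$. So $n_0\in C^{r'-1}$, that is, $S_0\in C^{r'}$.

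After finitely many steps we reach $r>s-1$. The same argument then gives $n_t,M_t\in\cX'$. Hence $n_0\in\cX'$ and $S_0\in\cX$. \qed

\section{Optimality results for the velocity and the temperature}\label{sec:opt}

In this section the initial front is smooth, and we compute the leading singularity that the data imprint on it. The initial velocity acts during a thin initial layer. To leading order it displaces each particle by $(-\Delta)^{-1}u_0$, and the later evolution does not remove the normal part of this displacement.

\begin{thm}\label{criterion}
In the setting of Theorem \ref{fronts}, assume that $S_0$ and $\theta^\pm$ are $C^\infty$ near $x_0$. Let $w_0$ solve $-\Delta w_0=u_0$ near $x_0$, and let $n_0$ be the unit normal of $S_0$. Let
$$
s<s'\leq s+\ep_s,\qquad\ep_s=\tfrac15\min\{1,s-1\}.
$$
Then, for each $t\in(0,T]$,
$$
S_t\in\cC^{s'}\text{ near }\xi(t)\quad\Longleftrightarrow\quad n_0\cdot w_0|_{S_0}\in\cC^{s'}\text{ near }x_0 .
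$$
If $s'$ is an integer, the same holds with $W^{s',\infty}$ in place of $\cC^{s'}$.
\end{thm}

\begin{thm}\label{examples}
Let $D_0$ be a smooth bounded domain that coincides with $\{x_3>0\}$ in the unit ball. Let $s>1$ be a non-integer. There are compactly supported data for which the solution of Theorem \ref{exist} is global and has one of the following behaviors, where $c>0$ is a constant.
\begin{enumerate}
\item[(a)] $\theta_0=c1_{D_0}$, $u_0\in\cC^{s-2}\cap H^m$ for all $m<s-\frac12$, and for every $t>0$ the front $\partial D(t)$ is not $\cC^{s'}$ for any $s'>s$.
\item[(b)] $\theta_0=c1_{D_0}$, $u_0\in H^{3/2}$ is continuous, and $\partial D(t)\notin W^{2,\infty}$ for every $t>0$.
\item[(c)] $u_0=0$, $\theta_0=\theta^+1_{D_0}$ with $\theta^+\in\cC^{s-2}$, and for every small $t>0$ the front $\partial D(t)$ is not $\cC^{s'}$ for any $s'>s$.
\item[(d)] $u_0=0$, $\theta_0=\theta^+1_{D_0}$ with $\theta^+\in L^\infty$, and $\partial D(t)\notin W^{2,\infty}$ for every small $t>0$.
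\end{enumerate}
\end{thm}

\begin{rem}
By (a) and (c), no H\"older or $H^m$ exponent in the first three rows of the table in Remark \ref{closed} can be lowered below its value there (with $\ep=0$ in the third row). By (b) and (d), the bounded curvature theorem of \cite{GG20} fails if $H^{\frac32+\ep}$ is replaced by $H^{\frac32}$, or if the H\"older continuity of the temperature inside the patch is replaced by boundedness.
\end{rem}

Both theorems follow from one expansion, which we prove first.

\step{Expansion of the normal} Assume $(\mathrm D_s)$ for some $s>1$ and $S_0\in C^\infty$. We keep the notation of Section \ref{sec:fr}. Put $\rho=s-1$. Choose $\beta$ with $2\ep_s<\beta<\frac12\min\{1,\rho\}$ such that \eqref{sigma} holds. Fix an integer $N>\rho$, and write
$$
\delta=\delta_\ell^N,\qquad\omega(\ell)=|\ell|^{\rho+\ep_s}+|\ell|^N .
$$
All differences are taken in the plane $a_3=0$, near $0$. Define
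$$
\bar u^{(1)}=e^{t\Delta}(\eta_0u_0),\qquad\bar u^{(2)}=\int_0^te^{\tau\Delta}\Pl(\eta_0\theta_0e_3)\,d\tau,
$$
$$
w_t=\int_0^t(\bar u^{(1)}+\bar u^{(2)})\,d\tau,\qquad f_t=n_0\cdot(w_t\circ\Phi)\big|_{a_3=0}.
$$
We claim that
\begin{equation}\label{exp}
\delta n_t=\Lambda_t\,\delta\nabla'f_t+O(\omega(\ell))+O(t^{1+\frac\beta2}|\ell|^\rho),
\end{equation}
uniformly in $t\in(0,T]$. Here $\Lambda_t(a')$ is a $3\times2$ matrix with $c|y|\leq|\Lambda_ty|\leq C|y|$. If $\theta^\pm$ are smooth, we claim that \eqref{exp} holds without the last term and with $\bar u^{(2)}$ omitted from $w_t$.

Split \eqref{A} as $A=A^{(1)}+A^{(2)}+A^{(3)}$. The first two terms come from $\mu_1$ and $\mu_2$, and the third collects $\nu$ and $\cR$. For $i=1,2$, let $\bar A^{(i)}$ be obtained from $A^{(i)}$ by replacing $Z$ with the constant family $Z_0$. For $d=d^0$ we have $\bar A^{(i)}=\nabla\bar u^{(i)}\circ\Phi$.

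Each of these terms is a holomorphic function of $d$, and evaluating it at $d^h$ composes it with $T_h$. So the argument leading to \eqref{mixed} applies to each of them. It turns a bound in $C^{\beta'}(B';L^1)$, valid for all $d$ near $d^0$, into a bound in $\cC^{\sigma+\beta'}$ along the front.

Take $\beta'=3\beta/2$, so that $\sigma+\beta'>\rho+\ep_s$. By \eqref{nu}, $\|\nu_\tau\|_{\cN^{\beta'}}\leq C\tau^{\beta/4-1}$, which is integrable. So \eqref{IH} bounds $A^{(3)}$ in $C^{\beta'}(B';L^1)$.

Since $V$ is bounded in $\cV^\infty$, the norm of $Z-Z_0$ in $\cZ$, computed on $[0,t]$, is at most $Ct^{\beta/2}$. Thus Proposition \ref{lag}, with the constant reference family $\Phi$, applies on $[0,t]$ to $Z_0+z(Z-Z_0)$ for all complex $z$ with $|z|\leq ct^{-\beta/2}$. Schwarz's lemma in $z$ gives
\begin{equation}\label{schwarz}
\big|\nabla_a^j\big(I_1^K[Z,\mu]-I^K_1[Z_0,\mu]\big)(a,t,\tau)\big|\leq Ct^{\frac\beta2}(t-\tau)^{\frac{\beta-2-j}2}\|\mu\|_{\cN^\beta},\qquad j=0,1 .
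\end{equation}
When $ct^{-\beta/2}<1$, this follows instead by bounding the two terms separately.

Hence $A^{(1)}-\bar A^{(1)}$ and $t^{\beta/2}\bar A^{(1)}$ are $O(t^{\beta-1})$, with gradients $O(t^{\beta-3/2})$. Integrating as in the proof of \eqref{IH}, we see that both are bounded in $C^{2\beta}(B';L^1)$. In the same way, $A^{(2)}-\bar A^{(2)}$ and $\tau^{\beta/2}\bar A^{(2)}$ have norm $O(t^{1+\beta/2})$ in $C^\beta(B';L^1(0,t))$. We have shown that
\begin{equation}\label{errors}
\begin{aligned}
\int_0^T\big(|\delta A^{(3)}|+|\delta(A^{(1)}-\bar A^{(1)})|+\tau^{\frac\beta2}|\delta\bar A^{(1)}|\big)d\tau&\leq C\omega(\ell),\\
\int_0^t\big(|\delta(A^{(2)}-\bar A^{(2)})|+\tau^{\frac\beta2}|\delta\bar A^{(2)}|\big)d\tau&\leq Ct^{1+\frac\beta2}|\ell|^\rho .
\end{aligned}
\end{equation}
If $\theta^\pm$ are smooth, then $h\mapsto T_h^*\mu_2^0$ is smooth with values in $\cN^{\beta'}$. In that case \eqref{IH} with $\beta'$ shows that $A^{(2)}$ satisfies the same bound as $A^{(3)}$.

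The normal $n_t=M_t^{-T}n_0/|M_t^{-T}n_0|$ is a smooth function of $(A,n_0)$. The derivative of $\cE_t$ at $A$, in the direction $\delta A$, is $M_tJ$, where
$$
J=\int_0^tM_\tau^{-1}(\delta A)M_\tau\,d\tau .
$$
Let $\Pi$ be the orthogonal projection onto $n_t^\perp$. Since $\delta n_0=O(|\ell|^N)$, Proposition \ref{para} gives
$$
\delta n_t=-|M_t^{-T}n_0|^{-1}\,\Pi M_t^{-T}J^Tn_0+O(\omega(\ell)).
$$
The kernel of $\Pi M_t^{-T}$ is $\R n_0$. So the main term is the image of the vector $(n_0\cdot J\partial_i\Phi)_{i=1,2}$ under a uniformly injective matrix $\Lambda_t$.

By \eqref{base}, $M_\tau=\mathrm{Id}+O(\tau^{\beta/2})$. With \eqref{errors}, this gives
$$
J=\delta(\nabla w_t\circ\Phi)+O(\omega(\ell))+O(t^{1+\frac\beta2}|\ell|^\rho).
$$
Finally, $\nabla w_t\circ\Phi$ is $\cC^\rho$ on the plane, and
$$
\partial_if_t=n_0\cdot(\nabla w_t\circ\Phi)\partial_i\Phi+\partial_in_0\cdot(w_t\circ\Phi).
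$$
The last term is $\cC^{\rho+1}$. Applying Proposition \ref{para} to the product gives
$$
\delta\partial_if_t=n_0\cdot\delta(\nabla w_t\circ\Phi)\partial_i\Phi+O(\omega(\ell)).
$$
This proves \eqref{exp}.

\medskip
Proof of Theorem \ref{criterion}: Here $-\Delta w_t=\eta_0u_0-e^{t\Delta}(\eta_0u_0)$. So for $t>0$ the difference $w_t-w_0$ is smooth near $x_0$.

By Theorem \ref{fronts} and \eqref{tangent}, the parametrization $Z^0_t(\cdot,0)$ is $\cC^s$, and $s>\max\{1,s'-1\}$. So $S_t$ is $\cC^{s'}$ exactly when $n_t\in\cC^{s'-1}$, and it is $W^{s',\infty}$ exactly when $n_t\in W^{s'-1,\infty}$.

Use \eqref{exp} with $N>s'-1$ in the first case and with $N=s'-1$ in the second. In both cases $\omega(\ell)\leq C|\ell|^{s'-1}$. Hence $\delta n_t=O(|\ell|^{s'-1})$ if and only if $\delta\nabla'f_t=O(|\ell|^{s'-1})$. \qed

\medskip
Proof of Theorem \ref{examples}: We work at $x_0=0$, with $\Phi$ the identity and $n_0=e_3$. The data below can be multiplied by any small constant, which makes the solution global and changes nothing else. The origin is a regular point by Theorem \ref{exist}(c).

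For a compactly supported function $\Psi$ that is even in $x_3$, let
$$
w_0=\nabla\partial_3\Psi-\Delta\Psi\,e_3 .
$$
This field is divergence free, and with $\Delta'=\partial_1^2+\partial_2^2$,
$$
-\Delta w_0=\Pl(\Delta^2\Psi\,e_3),\qquad g:=e_3\cdot w_0=-\Delta'\Psi .
$$
Let $\psi$ be a radial cutoff, supported in the unit ball and equal to one on $B(0,\frac12)$. We use two choices of $\Psi$.

The first is $\Psi=\psi|x|^{s+2}$. On the plane $x_3=0$, near the origin, $g=-(s+2)^2|x'|^s$. Since $s$ is not an integer, for $N>s$ and small $\ell>0$ we have
\begin{equation}\label{power}
|\delta^N_{\ell e_1}\partial_1g(0)|=c\,\ell^{s-1},\qquad c>0 .
\end{equation}

The second is
$$
\Psi=P\sum_{j\geq0}b_j\psi(2^jx),\qquad P=\mathrm{Re}(x_1+ix_3)^4,
$$
with $b_j$ bounded. Since $P$ is harmonic, $\Delta w_0$ and $\Delta^2\Psi$ have the form $\sum_jb_j\phi(2^jx)$, with $\phi$ smooth and supported in $\{\frac12\leq|x|\leq1\}$. On the plane, $\Delta'P=12x_1^2$. So $g$ and $\nabla'g$ vanish at $0$, and
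\begin{equation}\label{log}
g(\pm2^{-k}e_1)=-12\cdot4^{-k}\sum_{j<k}b_j,\qquad\nabla'g(2^{-k}e_1)=-24\cdot2^{-k}\Big(\sum_{j<k}b_j\Big)(1,0).
\end{equation}

\step{Rough velocity} Let $u_0=-\Delta w_0$ and $\theta_0=1_{D_0}$. With the first choice, $u_0$ is homogeneous of degree $s-2$ near $0$ and smooth elsewhere. So it lies in $\cC^{s-2}$ and in $H^m$ for $m<s-\frac12$. Theorem \ref{criterion} and \eqref{power} give (a).

With the second choice, take $b_j=1/(j+1)$. Then $u_0$ is continuous. It belongs to $H^{3/2}$, because $\sum b_j^2<\infty$ and
$$
|\langle\phi(2^j\cdot),\phi(2^k\cdot)\rangle_{\dot H^{3/2}}|\leq C2^{-|j-k|/2}.
$$
Since $\sum b_j=\infty$, \eqref{log} shows that $g$ is not $W^{2,\infty}$ on the plane near $0$. Theorem \ref{criterion}, with $s=19/10$ and $s'=2$, gives (b).

\step{Rough temperature} Let $u_0=0$ and $\theta_0=(1+\Delta^2\Psi)1_{D_0}$. With either choice of $\Psi$, this function belongs to $L^1\cap L^p$ for some $p>3$. We have
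$$
\eta_0\theta_0=1_{\{x_3>0\}}(\Delta^2\Psi+\phi),\qquad\phi\in C_c^\infty .
$$
The contribution of $\phi$ to $f_t$ is smooth, because horizontal derivatives commute with $1_{\{x_3>0\}}$.

Both $\Psi$ and the $(3,3)$ entry of $\cK_t$ are even in $x_3$. So on the plane, the term $1_{\{x_3>0\}}\Delta^2\Psi$ contributes to $e_3\cdot\bar u^{(2)}$ one half of
$$
e_3\cdot\int_0^te^{\tau\Delta}(-\Delta w_0)\,d\tau=g-e^{t\Delta}g .
$$
The function $\int_0^te^{\tau\Delta}g\,d\tau$ is two derivatives smoother than $g$. Hence, for fixed $t$ and $\ell\to0$, formula \eqref{exp} at $a'=0$ becomes
\begin{equation}\label{small}
\delta n_t=\frac t2\,\Lambda_t\,\delta\nabla'g+O(t^{1+\frac\beta2}|\ell|^{s-1})+o(|\ell|^{s-1}),
\end{equation}
where the constant in the $O$ term does not depend on $t$.

With the first choice of $\Psi$, \eqref{power} and \eqref{small} give $|\delta^N_{\ell e_1}n_t(0)|\geq ct\ell^{s-1}$ for each small $t>0$ and all small $\ell>0$. This proves (c).

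With the second choice, take $b_j=1$. Then $\Delta^2\Psi$ is bounded, so $(\mathrm D_2)$ holds. We use \eqref{small} with $s=2$ and $N=2$. By \eqref{log},
$$
2^k\delta^2_{2^{-k}e_1}\nabla'g(0)=(48,0).
$$
The difference quotients $q_k=2^k(n_t(2^{-k}e_1)-n_t(0))$ therefore satisfy
$$
2(q_{k-1}-q_k)=2^k\delta^2_{2^{-k}e_1}n_t(0)=24\,t\,\Lambda_t(0)\begin{pmatrix}1\\0\end{pmatrix}+O(t^{1+\frac\beta2})+o(1).
$$
For each small $t>0$ and all large $k$, the component of the right-hand side along a fixed direction is at least $ct$. So $q_k$ is unbounded, $n_t$ is not Lipschitz, and (d) follows. \qed

\end{document}
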